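\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vto}{\stackrel{v}{\to}}

\title{An elementary proof of the product limit law\\ for random vectors with an extreme component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conditional models for extremes describe a variable $X$ when a second variable $Y$ exceeds a high threshold. Heffernan and Resnick [\textit{Ann. Appl. Probab.} \textbf{17} (2007) 537--571] showed that the joint limit factorizes if $X$ is normalized by functions of $Y$ instead of functions of the threshold. Their proof first determines the asymptotic form of the norming functions and then treats two cases by different methods. We give one short argument for both. We cut the tail of $Y$ into thin geometric cells, compare the two normalizations on each cell, and average. This needs no limit relation for the norming functions, no regular variation theory and no standardization of $X$. It also covers models which belong to neither of the two original cases, and it permits limits with mass at infinity.
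\end{abstract}

\section{Introduction}\label{sec:intro}

The conditional approach to multivariate extremes of Heffernan and Tawn \cite{HT} centers and scales a variable $X$ by functions of a large companion variable $Y$, and treats the residual as independent of $Y$. Heffernan and Resnick \cite{HR} justified this practice. They assumed only a limit for $X$ normalized by functions of a threshold exceeded by $Y$, and deduced the asymptotic independence of $Y$ and the residual. This random norming theorem, Propositions 4 and 5 of \cite{HR}, is the result singled out in their concluding section, and it is the one we reprove.

The proof in \cite{HR} has several layers. Convergence of types gives limit relations for the norming functions. These are shown to be locally uniform and are classified by the theory of regular and $\Pi$-variation. If the limit measure is a product, local uniformity and a truncation finish the proof. If not, $X$ is brought to standard form by a transformation which depends on the subcase, and the authors appeal to a compactification argument of Maulik, Resnick and Rootz\'en \cite{MRR} and to the polar decomposition of a homogeneous measure. Drees and Jan{\ss}en \cite{DJ} later showed that a monotone standardization need not exist, so the two cases do not exhaust the model.

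The later treatments known to us keep the limit relations as their starting point. Kulik and Soulier \cite{KS} obtain them by convergence of types and factorize the limit measure when there is no centering. Resnick and Zeber \cite{RZ} allow centering and find the limit measure under the additional assumption that a transition kernel converges. Papastathopoulos \cite{P}, citing \cite{RZ}, records that extended regular variation of the norming functions is the condition for both normings to apply, and derives both limits from kernel convergence.

The point of this paper is that much less information suffices. We need only know that a small relative change in the threshold makes a small change in the normalization. This follows from monotonicity of distribution functions.

\subsection{Content of the paper}\label{subsec:content}

Throughout, $(X,Y)$ is a random vector in $\R^2$ and, as in \cite{HR}, the conditioning variable is in standard form:
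\begin{equation}\label{eqn:tail}
tP[Y>t]\to 1\qquad(t\to\infty).
\end{equation}
Let $\alpha>0$ and $\beta$ be Borel functions on $(0,\infty)$ and set
\[
g_t(x)=\alpha(t)x+\beta(t),\qquad Z=\frac{X-\beta(Y)}{\alpha(Y)}.
\]
The value of $Z$ on $[Y\le 0]$ is immaterial. We compare \textit{deterministic norming},
\begin{equation}\label{eqn:det}
tP\biggl[\biggl(\frac{X-\beta(t)}{\alpha(t)},\frac Yt\biggr)\in\cdot\,\biggr]\vto\mu,
\end{equation}
with \textit{random norming},
\begin{equation}\label{eqn:ran}
tP\biggl[\biggl(Z,\frac Yt\biggr)\in\cdot\,\biggr]\vto G\times\nu_1 .
\end{equation}
Both are vague convergences on $[-\infty,\infty]\times(0,\infty]$. Here $G$ is a probability distribution on $[-\infty,\infty]$ and $\nu_1((y,\infty])=1/y$. Put
\[
M(x,y)=\mu([-\infty,x]\times(y,\infty]),\qquad H(x)=M(x,1),
\]
and let $D=\{u\in\R:\mu(\{u\}\times(0,\infty])=0\}$, a set with countable complement. In terms of rectangles (see the Appendix), \eqref{eqn:det} reads
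\begin{equation}\label{eqn:rect}
tP[X\le g_t(u),\,Y>ty]\to M(u,y)\qquad(u\in D,\ y>0).
\end{equation}

To pass from \eqref{eqn:det} to \eqref{eqn:ran} we assume either of the following.
\begin{itemize}
\item[(N)] \textit{Nondegeneracy.} $H$ has at least two points of increase in $\R$, that is, points $v$ with $H(v-\delta)<H(v+\delta)$ for all $\delta>0$.
\item[(S)] \textit{Standard norming.} $\alpha(t)=t$ and $\beta(t)=0$.
\end{itemize}
Every nondegenerate probability distribution on $\R$ satisfies (N). Unlike the convergence of types theorem (see \cite{DJ,RZ}), condition (N) does not exclude mass at $\pm\infty$.

Sections \ref{sec:basic} and \ref{subsec:main} contain the whole proof of the random norming theorem, with its converses and the formulas for $G$. The remainder is supplementary. Section \ref{subsec:product} gives a still shorter argument when $\mu$ is a product. Section \ref{sec:limits} recovers the results of \cite{HR} on norming functions and limit measures, and Section \ref{sec:egs} examines the hypotheses through two examples.

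\subsection{Glossary of symbols}

\begin{tabular}{@{}l@{\quad}p{120mm}@{}}
$g_t$ & The increasing affine map $x\mapsto\alpha(t)x+\beta(t)$.\\
$F_t$ & The conditional distribution function $F_t(x)=P[X\le x\mid Y>t]$. By \eqref{eqn:tail} and \eqref{eqn:rect}, $F_t(g_t(u))\to H(u)$ for $u\in D$.\\
$C_t$ & The cell $[t<Y\le rt]$, for a given ratio $r>1$. By \eqref{eqn:tail}, $tP(C_t)\to1-1/r$.\\
$G(x)$ & Shorthand for $G([-\infty,x])$.
\end{tabular}

\section{A basic inequality}\label{sec:basic}

The only property of $\alpha$ and $\beta$ that we have to establish is the following.

\begin{Lemma}\label{lem:near}
Suppose \eqref{eqn:det} holds, together with {\rm(N)} or {\rm(S)}. Given $u\in\R$ and $\varepsilon>0$, there is $r>1$ such that, for all large $t$,
\begin{equation}\label{eqn:near}
g_s(u-\varepsilon)\le g_t(u)\le g_s(u+\varepsilon)\qquad(t\le s\le rt).
\end{equation}
\end{Lemma}

\begin{proof}
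With $L=g_s^{-1}\circ g_t$, the claim is that $|L(u)-u|\le\varepsilon$. Under (S) this is clear, since $L(u)=tu/s$. So assume (N).

For $t\le s\le rt$, the distribution $F_t$ is a mixture in which $F_s$ has weight $P[Y>s\mid Y>t]$. Hence
\[
\sup_x|F_s(x)-F_t(x)|\le P[Y\le rt\mid Y>t]\to1-1/r .
\]
Suppose $a<b$ lie in $D$ and $H(b)-H(a)>1-1/r$. Since $F_t\circ g_t\to H$ on $D$, for all large $t$ and all $s\in[t,rt]$ we have
\[
F_s(g_t(a))<F_s(g_s(b))\quad\text{and}\quad F_s(g_s(a))<F_s(g_t(b)).
\]
As $F_s$ is nondecreasing, $L(a)<b$ and $a<L(b)$. Thus $L([a,b])$ meets $[a,b]$, so some $p\in[a,b]$ satisfies $|L(p)-p|\le b-a$.

Let $v_1<v_2$ be points of increase of $H$, and let $0<\delta<(v_2-v_1)/4$. Put each $v_i$ in the interior of an interval of length at most $\delta$ with end points in $D$. Choose $r>1$ so that $1-1/r$ is less than the increment of $H$ over each interval. The previous paragraph gives points $p_1,p_2$ with $|p_i-v_i|\le\delta$ and $|L(p_i)-p_i|\le\delta$. Since $L(x)-x$ is affine in $x$,
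\[
|L(u)-u|\le\delta\,\frac{|u-p_1|+|u-p_2|}{p_2-p_1}
\le\delta\biggl(1+2\,\frac{|u-v_1|+|u-v_2|}{v_2-v_1}\biggr).
\]
This is at most $\varepsilon$ if $\delta$ was chosen small enough.
\end{proof}

\section{Random norming}\label{sec:random}

\subsection{The limit always factorizes}\label{subsec:main}

For the converse we assume, as \cite{HR} does, that locally uniformly in $c>0$,
\begin{equation}\label{eqn:psi}
\frac{\alpha(tc)}{\alpha(t)}\to\psi_1(c),\qquad
\frac{\beta(tc)-\beta(t)}{\alpha(t)}\to\psi_2(c).
\end{equation}
We allow any continuous limits $\psi_1>0$ and $\psi_2$. When (S) holds and $X\ge0$, the spectral measure of $\mu$ is defined on Borel sets $\Lambda\subset[0,1)$ by
\[
S(\Lambda)=\mu\biggl\{(x,y)\in[0,\infty)\times(0,\infty):x+y>1,\ \frac{x}{x+y}\in\Lambda\biggr\}.
\]

\begin{Proposition}\label{prop:main}
\leavevmode
\begin{itemize}
\item[\rm(i)] Suppose \eqref{eqn:det} holds, together with {\rm(N)} or {\rm(S)}. Then \eqref{eqn:ran} holds for some $G$, and $P[Z\le x\mid Y>t]\to G(x)$ at continuity points of $G$. If $\mu=H\times\nu_1$, then $G=H$.
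\item[\rm(ii)] Conversely, \eqref{eqn:ran} and \eqref{eqn:psi} imply \eqref{eqn:det}, and $\mu$ is the image of $G\times\nu_1$ under the map $(z,v)\mapsto(\psi_1(v)z+\psi_2(v),v)$.
\item[\rm(iii)] If {\rm(S)} holds and $X\ge0$, then \eqref{eqn:det} and \eqref{eqn:ran} are equivalent, and
\begin{equation}\label{eqn:GS}
G(x)=\int_{[0,\,x/(1+x)]}(1-w)\,S(dw),\qquad 0\le x<\infty.
\end{equation}
\end{itemize}
\end{Proposition}

Part (iii) is Proposition 4 of \cite{HR}. Parts (i) and (ii), with $\mu=H\times\nu_1$ and $(\psi_1,\psi_2)\equiv(1,0)$, are their Proposition 5.

\begin{proof}
(i) Let $G^+(x)$ and $G^-(x)$ be the upper and lower limits of $P[Z\le x\mid Y>t]$. Fix $u\in D$ and $\varepsilon>0$, and take $r$ from Lemma \ref{lem:near}. For large $t$, putting $s=Y$ in \eqref{eqn:near} shows that on the cell $C_t$,
\[
Z\le u-\varepsilon\quad\Longrightarrow\quad X\le g_t(u)\quad\Longrightarrow\quad Z\le u+\varepsilon .
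\]
By \eqref{eqn:rect}, the conditional probability of the middle event converges:
\[
P[X\le g_t(u)\mid C_t]\to\kappa:=\frac{M(u,1)-M(u,r)}{1-1/r}.
\]
Now $[Y>t]$ is the disjoint union of $C_t,C_{rt},C_{r^2t},\dots$, so $P[\,\cdot\mid Y>t]$ is a weighted average of the probabilities $P[\,\cdot\mid C_{r^nt}]$, $n\ge0$. Therefore
\begin{equation}\label{eqn:squeeze}
G^+(u-\varepsilon)\le\kappa\le G^-(u+\varepsilon).
\end{equation}
Since $D$ is dense and $\varepsilon$ is arbitrary, $G^-(x)\le G^+(x)\le G^-(x')$ whenever $x<x'$. Let $G$ be the right continuous version of the nondecreasing function $G^-$. At each continuity point $x$ of $G$ we get $P[Z\le x\mid Y>t]\to G(x)$, and hence
\begin{equation}\label{eqn:factor}
tP[Z\le x,\,Y>ty]=tP[Y>ty]\,P[Z\le x\mid Y>ty]\to G(x)/y .
\end{equation}
This is \eqref{eqn:ran}. If $\mu=H\times\nu_1$, then $\kappa=H(u)$ and \eqref{eqn:squeeze} gives $G=H$.

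\smallskip
(ii) Fix $y>0$ and condition on $Y>ty$. By \eqref{eqn:ran}, $(Z,Y/t)$ converges in law to an independent pair $(\xi,V)$, where $\xi$ has law $G$ and $P[V>v]=y/v$ for $v\ge y$. In the identity
\[
\frac{X-\beta(t)}{\alpha(t)}=\frac{\alpha(Y)}{\alpha(t)}\,Z+\frac{\beta(Y)-\beta(t)}{\alpha(t)},
\]
the two coefficients are $\psi_1(Y/t)+o_P(1)$ and $\psi_2(Y/t)+o_P(1)$, by \eqref{eqn:psi} and tightness of $Y/t$ in $[y,\infty)$. The map $(a,b,z)\mapsto az+b$ is continuous on $(0,\infty)\times\R\times[-\infty,\infty]$. By Slutsky's lemma, the pair in \eqref{eqn:det} therefore converges in conditional law to $(\psi_1(V)\xi+\psi_2(V),V)$. Multiplying by $tP[Y>ty]\to1/y$ gives the assertion.

\smallskip
(iii) Under (S), relation \eqref{eqn:psi} is an identity with $\psi_1(c)=c$ and $\psi_2\equiv0$. So (i) and (ii) give the equivalence, and $\mu$ is the image of $G\times\nu_1$ under $(z,v)\mapsto(x,y)=(zv,v)$. For $0\le z<\infty$ we have $x+y=v(1+z)$ and $w:=x/(x+y)=z/(1+z)$. Moreover,
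\[
\nu_1\{v:v(1+z)>1\}=1+z=\frac1{1-w}.
\]
Hence $(1-w)S(dw)$ is the image under $z\mapsto z/(1+z)$ of $G$ restricted to $[0,\infty)$. Since $G$ is carried by $[0,\infty]$, this gives \eqref{eqn:GS}.
\end{proof}

\subsection{A shortcut when $\mu$ is a product measure}\label{subsec:product}

In the product case even Lemma \ref{lem:near} can be dropped. The direct half of the theorem then holds for each level separately, with no affine structure and no nondegeneracy.

\begin{Proposition}\label{prop:product}
Let $h$ be a real Borel function on $(0,\infty)$. If $tP[X\le h(t),\,Y>ty]\to p/y$ for all $y>0$, then $tP[X\le h(Y),\,Y>ty]\to p/y$ for all $y>0$.
\end{Proposition}

\begin{proof}
Use cells of ratio $r=2$. The events $[X\le h(s)]$, $t\le s\le2t$, are totally ordered by inclusion, and on $C_t$ the event $[X\le h(Y)]$ lies between their intersection and their union. Letting $h(s)$ tend to its infimum and to its supremum gives
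\[
\inf_{t\le s\le2t}P[X\le h(s)\mid C_t]\le P[X\le h(Y)\mid C_t]\le\sup_{t\le s\le2t}P[X\le h(s)\mid C_t].
\]
The assumed convergence is uniform in $y\in[1/2,2]$, since the functions are monotone and the limit is continuous. Apply it at threshold $s$ with $y=t/s$ and $y=2t/s$, and subtract. Uniformly in $s\in[t,2t]$,
\[
P[X\le h(s),\,t<Y\le2t]=\frac p{2t}+o(1/t).
\]
So both bounds tend to $p$. Average over the cells $C_{2^nt}$ and conclude as in \eqref{eqn:factor}.
\end{proof}

\begin{Remark}
Taking $h(t)=g_t(x)$ gives the direct half of Proposition 5 of \cite{HR} at every $x$ where its hypothesis holds, including atoms of $H$. The converse half must be read at continuity points. To see this, let $X$ be uniform on $\{0,1\}$ and independent of a Pareto variable $Y$. Take $\alpha\equiv1$, and let $\beta(t)=-1/t$ at integers and $\beta(t)=0$ elsewhere. Then $Z=X$ almost surely, but $P[X\le g_t(0)]=0$ for integer $t$.
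\end{Remark}

\section{The norming functions and the class of limit measures}\label{sec:limits}

We have not needed Propositions 1 and 2 of \cite{HR}, which describe $\alpha$ and $\beta$. For completeness we derive them from Lemma \ref{lem:near}, assuming only (N). This also shows that, under (N), the hypothesis \eqref{eqn:psi} of the converse is necessary.

\begin{Proposition}\label{prop:class}
Suppose \eqref{eqn:det} and {\rm(N)} hold. Then \eqref{eqn:psi} holds locally uniformly, with
\begin{equation}\label{eqn:forms}
\psi_1(c)=c^\rho,\qquad\psi_2(c)=k\int_1^cv^{\rho-1}\,dv
\end{equation}
for some $\rho,k\in\R$, and
\begin{equation}\label{eqn:mixture}
M(x,y)=\int_y^\infty G\biggl(\frac{x-\psi_2(v)}{\psi_1(v)}\biggr)\frac{dv}{v^2}.
\end{equation}
The measure $\mu$ is a product if and only if $\rho=k=0$.
\end{Proposition}

\begin{proof}
We work in the group of increasing affine maps of $\R$. First, $H\circ A=H$ forces $A$ to be the identity. Indeed, a point $v$ moved by $A$ lies strictly between $A^{-1}v$ and $Av$, where $H$ takes equal values. So $A$ fixes every point of increase of $H$, and there are at least two.

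The ratios in \eqref{eqn:psi} are the coefficients of $T_{t,c}=g_t^{-1}g_{tc}$, and $T_{t,cd}=T_{t,c}T_{tc,d}$. Lemma \ref{lem:near} at $u=0$ and $u=1$, with continuity of inversion, gives
\begin{equation}\label{eqn:id}
T_{t,c}\to\mathrm{id}\qquad\text{as }(t,c)\to(\infty,1).
\end{equation}
Fix $c$. Then $T_{t,c}$ is the product of the $n$ maps $T_{tc^{j/n},\,c^{1/n}}$, $0\le j<n$. Taking $n$ large and fixed, we see that it stays in a compact subset of the group as $t\to\infty$. On $D$ we have $F_{tc}\circ g_{tc}\to H$ and $F_{tc}\circ g_t\to H_c:=cM(\cdot,c)$. Since $g_{tc}=g_tT_{t,c}$, every limit point $T$ of $T_{t,c}$ satisfies $H=H_c\circ T$. By the first paragraph there is only one such map, so $T_{t,c}$ converges to a limit $T_c$.

In the limit $T_{cd}=T_cT_d$, and \eqref{eqn:id} makes $c\mapsto T_c$ continuous. If $c_t\to c$, then $T_{t,c_t}=T_{t,c}T_{tc,c_t/c}\to T_c$, so the convergence is locally uniform. A continuous one-parameter group of matrices is an exponential, whence
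\[
\begin{pmatrix}\psi_1(c)&\psi_2(c)\\0&1\end{pmatrix}
=\exp\biggl\{(\log c)\begin{pmatrix}\rho&k\\0&0\end{pmatrix}\biggr\}.
\]
This is \eqref{eqn:forms}, and \eqref{eqn:mixture} follows from Proposition \ref{prop:main}(i) and (ii). Finally, $\mu$ is a product exactly when $H_c=H$ for all $c$, that is, when every $T_c$ is the identity.
\end{proof}

By \eqref{eqn:mixture}, $G$ and $H$ have the same masses at $\pm\infty$, so $G$ is proper when $H$ is. Every choice of $\rho$, $k$ and a distribution $G$ on $\R$ produces a limit in \eqref{eqn:det}. Take $Y$ standard Pareto and an independent $\xi$ with law $G$, and put $\alpha=\psi_1$, $\beta=\psi_2$ and $X=\psi_1(Y)\xi+\psi_2(Y)$. Then $Z=\xi$, and Proposition \ref{prop:main}(ii) applies.

In the standard case, \eqref{eqn:GS} is a bijection between distributions $G$ on $[0,\infty)$ and measures $S$ on $[0,1)$ with $\int(1-w)S(dw)=1$. This is the classification in Section 3.2 of \cite{HR}.

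\section{Examples}\label{sec:egs}

In both examples $Y$ is standard Pareto and $B$ is independent of $Y$.

\subsection{A model which cannot be standardized}

This is Example 3.1 of \cite{DJ}. Let $B$ be uniform on $\{-1,1\}$, and put $X=2+B/Y$, $\alpha(t)=1/t$ and $\beta(t)=2$. Then \eqref{eqn:det} holds with $\mu$ carried by the curves $x=\pm1/y$, so $\mu$ is not a product. It is shown in \cite{DJ} that no monotone transformation standardizes $X$. Thus neither Proposition 4 nor Proposition 5 of \cite{HR} applies. However, $H$ is uniform on $[-1,1]$, so Proposition \ref{prop:main} does apply. Here $Z=B$.

\subsection{Why one point of increase is not enough}

Let $B$ be uniform on $\{0,1\}$, and put $X=Be^Y(2+\sin\log Y)$, $\alpha(t)=e^t$ and $\beta\equiv0$. Then \eqref{eqn:det} holds, with $M(x,y)=0$ for $x<0$ and
\[
M(x,y)=\frac1{2y}+\frac12\biggl(\frac1y-1\biggr)_+,\qquad 0\le x<\infty .
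\]
For every $y$ the measure $\mu(\cdot\times(y,\infty])$ charges both $0$ and $\infty$, so it is not a point mass. But $H$ has only one point of increase in $\R$. The residual $Z=B(2+\sin\log Y)$ is bounded, and for $t\ge1$,
\[
E[Z\mid Y>t]=1+\tfrac14(\sin\log t+\cos\log t).
\]
This has no limit, so \eqref{eqn:ran} fails. Clearly \eqref{eqn:psi} fails as well.

Conclusion: mass at infinity does no harm, but it cannot be counted toward nondegeneracy.

\section{Discussion and concluding remarks}

The passage from deterministic to random norming uses Lemma \ref{lem:near} and one average. The saving comes from \eqref{eqn:squeeze}, which shows that the upper and lower limits agree without our knowing the limit beforehand. Consequently we never have to show that $\psi_1$ and $\psi_2$ exist, or to distinguish cases by their form. For a pair already in standard form, the change of variables used in \cite{HR} is itself short. The gain there is that this case needs no separate argument and no other case has to be reduced to it.

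Several ingredients are borrowed. Controlling an affine map at two points of increase is the idea behind Khinchin's convergence of types theorem, and Lemma \ref{lem:near} is a local version of it. The conclusion of the lemma is a condition of slow oscillation type; such conditions, and summation over geometric cells, are familiar from Tauberian theory and regular variation \cite{BGT}. The step \eqref{eqn:factor} from a conditional limit to a product limit appears in Hitz and Evans \cite{HE}. The proof of the converse is in substance that of \cite{HR}, phrased through Slutsky's lemma. Formula \eqref{eqn:mixture} is due to Resnick and Zeber \cite{RZ} under kernel convergence, and the corresponding representation without centering is in \cite{KS}. Our contribution is the cell argument for Proposition \ref{prop:main}(i), the order argument for Proposition \ref{prop:product}, and the observation that (N) is all the nondegeneracy required.

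\section*{Appendix: Vague convergence}

We recall the standard reformulations used above; see \cite{R}, Chapter 3. Let $W_t$ be real random variables and assume \eqref{eqn:tail}. The sets $[-\infty,\infty]\times[y,\infty]$, $y>0$, are compact and exhaust the space. So any vague limit of $tP[(W_t,Y/t)\in\cdot\,]$ has second marginal $\nu_1$, which has no atoms. For a measure $\lambda$ with this marginal, the following are equivalent.
\begin{enumerate}
\item $tP[(W_t,Y/t)\in\cdot\,]\vto\lambda$.
\item For each $y>0$, the law of $(W_t,Y/t)$ given $Y>ty$ converges weakly to the restriction of $y\lambda$ to $[-\infty,\infty]\times(y,\infty]$.
\item $tP[W_t\le x,\,Y>ty]\to\lambda([-\infty,x]\times(y,\infty])$ for all $y>0$ and all real $x$ with $\lambda(\{x\}\times(0,\infty])=0$.
\end{enumerate}
If $W_t\ge0$, it makes no difference whether the first factor of the space is $[-\infty,\infty]$ or its closed subset $[0,\infty]$.

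\end{document}
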